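\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Exact Diversity of MMSE MIMO Receivers\\ at All Rates and Block Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fixed-rate diversity of the MIMO MMSE receiver is a staircase function of the rate. In flat fading the steps are known, but the values at the jumps are not. In frequency-selective fading with a cyclic prefix, the steps themselves are known only in special cases. This paper determines the outage diversity of both systems for all numbers of antennas, all channel memories, all block lengths and all rates. At a jump the diversity can differ from both adjacent steps and can be a half-integer: for the flat $2\times2$ channel at 2 bps/Hz it is $5/2$. The main tool is an estimate, sharp up to logarithmic factors, for the probability that a Gaussian matrix polynomial has many small singular values on a given set of frequencies. The estimate also gives the diversity of zero-padded transmission away from the jumps, when the receiver has at least as many antennas as the transmitter.
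\end{abstract}

\section{Introduction}

Minimum mean square error (MMSE) equalization is a standard low-complexity front end for MIMO reception. When one code spans all transmit antennas, the slope of the resulting outage curve depends on the rate $R$, even though $R$ does not grow with the signal-to-noise ratio (SNR)~\cite{Hedayat,Kumar}. For the flat Rayleigh channel with $M$ transmit and $N$ receive antennas, Mehana and Nosratinia~\cite{MN} obtained the diversity
\begin{equation}
m(m+|N-M|),\qquad m=\big\lceil\big(M2^{-R/M}-(M-N)^+\big)^+\big\rceil .
\label{eq:old}
\end{equation}

Two questions are left open in~\cite{MN}. First, what is the diversity at the rates where \eqref{eq:old} jumps? The bounds derived there differ by a whole step at such rates, for example 1 against 4 when $M=N=R=2$. Second, what replaces \eqref{eq:old} for a channel with memory $\nu$ under cyclic-prefix (CP) transmission with block length $L$? For general antenna numbers, \cite{MN} solves the case $L=\nu+1$, in which the frequency bins are independent, and poses the case $L>\nu+1$ as an open problem.

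We answer both questions. Outage is governed by the number of small singular values in the $L$ frequency bins, and the difficulty is that the bins are dependent. We test each bin against a random subspace, which turns the rank conditions into linear conditions on the channel taps. The determinants of these linear conditions satisfy an exact product formula, and can therefore be averaged one bin at a time. At the jumps we follow the singular values on two scales, together with the imbalance among the mean square errors of the streams.

To state the result, put $K=\min(M,N)$, $J=\max(M,N)$ and $T=\nu+1$. For an integer $\tau\ge0$ let
\[
\psi(\tau)=(2u+1)\tau-u(u+1)L,\qquad u=\lfloor \tau/L\rfloor .
\]
This is the least sum of squares of $L$ nonnegative integers with sum $\tau$, attained when they differ by at most one~\cite{MN}. For integers $0\le\Omega\le KL$, write $\tau_m=(\Omega-mL)^+$ and define
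\begin{equation}
D(\Omega)=\min_{\substack{m\in\{0,\dots,K\}\\ \tau_m\le (K-m)\nu}}
\big\{m(JT-K+m)+(J-K+m)\tau_m+\psi(\tau_m)\big\}.
\label{eq:D}
\end{equation}
The function $D$ is nondecreasing, with $D(0)=0$ and $D(\Omega)\le MNT$. The rate enters through
\begin{equation}
\xi=L\big(M2^{-R/M}-(M-N)^+\big),
\label{eq:xi}
\end{equation}
and $\xi<KL$ for $R>0$. Call $R$ \emph{critical} if $\xi$ is a nonnegative integer. We prove that the diversity is
\begin{equation}
d^\star=\begin{cases}
D\big(\lceil \xi\rceil^+\big), & R\text{ not critical},\\[3pt]
\min\Big\{D(\xi+1),\;2D(\xi)+\dfrac{M-1}{2}\Big\}, & R\text{ critical}.
\end{cases}
\label{eq:main}
\end{equation}
Flat fading is the case $\nu=0$, $L=1$. Throughout, diversity means outage diversity. We do not analyze the error probability of particular finite-length codes.

The closest earlier work is the following. Hedayat and Nosratinia~\cite{Hedayat} treated very low and very high rates. Kumar, Caire and Moustakas~\cite{Kumar} predicted the flat-fading staircase from a bound in terms of the trace of the error covariance, which is also the starting point of~\cite{MN} and of this paper. Under CP, the case $M=N=1$ is due to Tajer and Nosratinia~\cite{Tajer}, and the case $M=1$ to~\cite{MN}. Dupuy and Loubaton~\cite{DL} gave a complete proof of \eqref{eq:old} for $N\ge M$ at non-critical rates. For CP with $N\ge M$ and $L>M^2\nu$, they obtained the diversity $m(NT-M+m)$ on the intervals
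\begin{equation}
(m-1)L+M(M-m+1)\nu<\xi<mL,\qquad m=1,\dots,M,
\label{eq:DL}
\end{equation}
and only bounds in between. Formula \eqref{eq:main} contains these results, and our proof does not use them. The jump points are also left undecided in the analysis of MMSE relaying in~\cite{Song}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:outage} derives \eqref{eq:main} from an estimate on small singular values. Section~\ref{sec:fs} proves that estimate and applies it to zero padding. Section~\ref{sec:ex} gives examples.

\section{Linear Receivers}
\label{sec:model}

The channel is $y_n=\sqrt\rho\sum_{i=0}^{\nu}H_ix_{n-i}+w_n$, where the inputs and the Gaussian noise are white with unit variance. The taps $H_i\in\mathbb C^{N\times M}$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. They are constant over a codeword and known only to the receiver. Data are sent in blocks of $L\ge T$ vectors with a cyclic prefix. For $\nu=0$ the block length plays no role, and we take $L=1$. The frequency bins are
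\[
B_k=H(z_k),\qquad H(z)=\sum_{i=0}^{\nu}H_iz^i,\qquad k=1,\dots,L,
\]
where $z_1,\dots,z_L$ are the $L$-th roots of unity.

The letters $c,C$ denote positive constants that depend only on $M,N,\nu,L,R$ and may change from line to line. We write $A^*$ for the conjugate transpose and $\|A\|$ for the operator norm. The symbol $\|H\|$ denotes the norm of the stacked taps, so that $\PP(\|H\|>a)\le Ce^{-ca^2}$.

\subsection{MMSE Equalizer}

The error covariance of the MMSE equalizer is block circulant, and each of its diagonal blocks equals
\[
E=\frac1L\sum_{k=1}^LE_k,\qquad E_k=(I_M+\rho B_k^*B_k)^{-1}.
\]
The symbols of antenna $j$ have output SINR $1/E_{jj}-1$. Under joint spatial encoding, and with the prefix overhead ignored as in~\cite{MN,DL},
\[
P_{out}=\PP\Big(-\sum_{j=1}^M\log_2E_{jj}<R\Big),\qquad
d_{out}=-\lim_{\rho\to\infty}\frac{\log P_{out}}{\log\rho}.
\]

Pool the $K$ singular values of all the bins into one list $s_1\le\dots\le s_{KL}$, and put $s_0=0$. Define
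\[
S=\sum_{i=1}^{KL}\frac1{1+\rho s_i^2},\qquad
\delta(E)^2=\sum_{j=1}^M\Big(E_{jj}-\frac{\tr E}{M}\Big)^2 .
\]

\section{Outage Analysis}
\label{sec:outage}

We first describe the outage event from both sides.

\begin{lemma}\label{lem:event}
Outage implies $\delta(E)^2<C(S-\xi)$. Conversely, $\delta(E)^2<c(S-\xi)$ implies outage.
\end{lemma}

\begin{IEEEproof}
Let $\bar e=\tr E/M$ and $e_0=2^{-R/M}$. Since $L\tr E=L(M-N)^++S$, we have $ML(\bar e-e_0)=S-\xi$. Expand $\ln E_{jj}$ to second order around $\bar e$. The linear terms sum to zero, so outage is the event
\[
\sum_{j=1}^M\frac{(E_{jj}-\bar e)^2}{2y_j^2}<M\ln\frac{\bar e}{e_0},
\]
where $y_j$ lies between $E_{jj}$ and $\bar e$. The first claim follows from $y_j\le1$ and $\ln(\bar e/e_0)\le(\bar e-e_0)/e_0$. If $\delta(E)^2<c(S-\xi)$ with $c$ small, then $\bar e>e_0$ and $y_j\ge e_0/2$. The second claim then follows from $\ln(\bar e/e_0)\ge\bar e-e_0$.
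\end{IEEEproof}

The next two lemmas control $\delta(E)$ and are proved in Appendix~\ref{app:diag}. Write $A^\circ$ for the traceless part of a matrix $A$. Call the channel \emph{mixed} if some $E_k$ has an eigenvalue above $1/2$ and an eigenvalue below $1/2$.

\begin{lemma}\label{lem:diag}
Let $A$ be an $M\times M$ Hermitian matrix and $U$ a Haar unitary matrix. For $y>0$,
\[
c\min\{1,y/\|A^\circ\|\}^{M-1}\le\PP\big(\delta(U^*AU)<y\big)\le C\min\{1,y/\|A^\circ\|\}^{M-1},
\]
where the minimum is read as 1 if $A^\circ=0$.
\end{lemma}

\begin{lemma}\label{lem:mixed}
For $0\le\Omega<KL$ and $\rho,\eps_1,\eps_2,y>0$,
\[
\PP\big(s_\Omega\le\eps_1,\ s_{\Omega+1}\le\eps_2,\ \text{mixed},\ \delta(E)<y\big)
\le Cy^{M-1}\ln(e+1/y)\,\PP\big(s_\Omega\le\eps_1,\ s_{\Omega+1}\le\eps_2\big).
\]
\end{lemma}

The following estimate is the core of the paper. It is proved in Section~\ref{sec:fs}.

\begin{lemma}\label{lem:sv}
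(a) For $0\le\Omega\le KL$ and $0<\eps\le1$,
\[
\PP\big(s_\Omega\le\eps,\ \|H\|\le C\big)\ge c\,\eps^{2D(\Omega)}.
\]
(b) For $0\le\Omega<KL$, $0<\eps_1\le1/3$ and $\eps_2\ge\eps_1$,
\[
\PP\big(s_\Omega\le\eps_1,\ s_{\Omega+1}\le\eps_2\big)
\le C\ln^C(1/\eps_1)\;\eps_2^{2D(\Omega+1)}(\eps_1/\eps_2)^{2D(\Omega)}.
\]
\end{lemma}

Taking $\eps_1=\eps_2$ in (b) gives, for $0\le\Omega\le KL$ and $\eps\le1/3$,
\begin{equation}
\PP(s_\Omega\le\eps)\le C\ln^C(1/\eps)\,\eps^{2D(\Omega)}.
\label{eq:one}
\end{equation}

\subsection{Outage Upper Bound}

\begin{lemma}\label{lem:ub}
For large $\rho$ we have $P_{out}\le C\rho^{-d^\star}\ln^C\rho$.
\end{lemma}

\begin{IEEEproof}
For $\xi<0$ there is nothing to prove. Suppose $\xi>0$ is not an integer, and let $\Omega=\lceil\xi\rceil$. In outage,
\[
\xi<S\le\Omega-1+\frac{KL}{1+\rho s_\Omega^2}.
\]
Hence $s_\Omega^2\le C/\rho$, and \eqref{eq:one} applies.

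Now let $\xi=\Omega$ be a nonnegative integer, and put $t=(1+\rho s_{\Omega+1}^2)^{-1}$. Then
\begin{equation}
S-\xi\le KLt-\frac{\rho s_\Omega^2}{1+\rho s_\Omega^2}.
\label{eq:slack}
\end{equation}
By \eqref{eq:one}, the event $t>1/(4KL)$ has probability at most $C\rho^{-D(\Omega+1)}\ln^C\rho$. The event $\|H\|>\ln\rho$ is negligible, and outside it $t\ge c/(\rho\ln^2\rho)$. It therefore suffices to treat $O(\ln\rho)$ ranges $u/2<t\le u$ with
\[
\frac{c}{\rho\ln^2\rho}\le u\le\frac1{4KL}.
\]
In such a range, Lemma~\ref{lem:event} and \eqref{eq:slack} show that outage implies
\[
s_\Omega^2\le\eps_1^2:=\frac{2KLu}{\rho},\qquad
s_{\Omega+1}^2\le\eps_2^2:=\frac{2}{u\rho},\qquad \delta(E)^2<Cu .
\]
Moreover, $(1+\rho s_i^2)^{-1}$ is above $1/2$ for $i\le\Omega$ and below $1/2$ for $i>\Omega$.

By Lemmas~\ref{lem:mixed} and~\ref{lem:sv}(b), the mixed channels contribute at most
\[
C\ln^C\!\rho\;\;\rho^{-D(\Omega+1)}\,u^{2D(\Omega)+\frac{M-1}{2}-D(\Omega+1)}.
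\]
This expression is monotone in $u$. Its values at the two ends of the range of $u$ give the two terms in \eqref{eq:main}.

Suppose the channel is not mixed. If $M>N$, the bin containing $s_{\Omega+1}$ would have a matrix $E_k$ with eigenvalues $1$ and $t$. Thus $M\le N$, and so $\Omega=\xi>0$. Each bin has either all or none of its singular values among $s_1,\dots,s_\Omega$. Therefore $\ell=\Omega/M\ge1$ bins have norm at most $\eps_1$, and a further bin has a singular value at most $\eps_2$.

Any $T$ or fewer bins have a nondegenerate joint Gaussian law. If $\ell\ge T$, the probability of the event just described is at most $C\eps_1^{2MNT}\le C\rho^{-D(\Omega+1)}$. If $\ell<T$, comparison with independent Gaussian matrices bounds it by
\[
C\eps_1^{2\ell MN}\eps_2^{2(N-M+1)}\le C\rho^{-(\ell MN+N-M+1)},
\]
where we used $\ell MN\ge N-M+1$. With both thresholds equal to a small $\eps$, the same event has probability at least $c\eps^{2(\ell MN+N-M+1)}$ and implies $s_{\Omega+1}\le\eps$. So \eqref{eq:one} gives $\ell MN+N-M+1\ge D(\Omega+1)$, which completes the proof.
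\end{IEEEproof}

\subsection{Outage Lower Bound}

\begin{lemma}\label{lem:lb}
For large $\rho$ we have $P_{out}\ge c\rho^{-d^\star}$.
\end{lemma}

\begin{IEEEproof}
Replace $H(z)$ by $H(z)U$, with $U$ an independent Haar matrix. This preserves the law of the channel, all $s_i$ and $\|H\|$, and it replaces $E$ by $U^*EU$.

Let $\Omega=(\lfloor\xi\rfloor+1)^+$, so that $\Omega>\xi$. For a small constant $c_1$, the event $s_\Omega\le c_1\rho^{-1/2}$ implies $S-\xi\ge c$. By Lemmas~\ref{lem:event} and~\ref{lem:diag}, outage then occurs with probability at least $c$ over $U$. Lemma~\ref{lem:sv}(a) gives $P_{out}\ge c\rho^{-D(\Omega)}$.

It remains to obtain the second term of \eqref{eq:main} at a critical rate. If $s_\xi\le c_1/\rho$ and $\|H\|\le C$, with $c_1$ small, then
\[
S-\xi\ge\frac1{1+\rho s_{KL}^2}-\xi\rho s_\xi^2\ge\frac c\rho .
\]
By Lemmas~\ref{lem:event} and~\ref{lem:diag}, outage now occurs with probability at least $c\rho^{-(M-1)/2}$ over $U$. Lemma~\ref{lem:sv}(a) gives $P_{out}\ge c\rho^{-2D(\xi)-(M-1)/2}$.
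\end{IEEEproof}

Lemmas~\ref{lem:ub} and~\ref{lem:lb} together prove the main result.

\begin{theorem}\label{th:main}
For all $M,N\ge1$, $\nu\ge0$, $L\ge\nu+1$ and $R>0$, the MMSE receiver under joint spatial encoding and CP transmission satisfies
\[
c\rho^{-d^\star}\le P_{out}\le C\rho^{-d^\star}\ln^C\rho
\]
for large $\rho$, where $d^\star$ is given by \eqref{eq:D}--\eqref{eq:main}. In particular, $d_{out}=d^\star$.
\end{theorem}

For $\nu=0$ and $L=1$, \eqref{eq:D} reduces to $D(m)=m(m+|N-M|)$.

\begin{corollary}\label{cor:flat}
In flat fading, \eqref{eq:old} holds at every non-critical rate. If $M2^{-R/M}-(M-N)^+=m$ is a nonnegative integer, then
\[
d_{out}=\min\Big\{(m+1)(m+1+|N-M|),\ \ 2m(m+|N-M|)+\frac{M-1}2\Big\},
\]
which is strictly larger than \eqref{eq:old}.
\end{corollary}

\begin{remark}
Theorem~\ref{th:main} holds for every nondegenerate joint Gaussian law of the taps, including correlated taps, Rician taps and unequal tap powers. Such a density lies between constant multiples of two i.i.d.\ centered Gaussian densities, and a common variance can be absorbed into $\rho$.
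\end{remark}

\section{Frequency-Selective Channel}
\label{sec:fs}

We now prove Lemma~\ref{lem:sv}. Transposition preserves singular values, so in Sections~\ref{sec:svlb} and~\ref{sec:svub} we take $H(z)$ to be $J\times K$.

\subsection{Small Singular Values: Lower Bound}
\label{sec:svlb}

The $m$-th term of \eqref{eq:D} corresponds to channels that lose $m$ directions at all frequencies and $\tau_m$ further dimensions in individual bins. Let $m$ attain the minimum and put $x=K-m$. Choose $j_1,\dots,j_L$ differing by at most one, with sum $\tau_m\le x\nu$. Then $j_k\le x$ and $\sum_kj_k^2=\psi(\tau_m)$.

List the points $z_k$ in order, repeating $z_k$ exactly $j_k$ times. Deal the list cyclically to $x$ monic polynomials as their roots. Each polynomial has degree at most $\nu$, and exactly $j_k$ of them vanish at $z_k$. Let $A^0(z)$ be the $J\times x$ diagonal matrix of these polynomials. Then $A^0(z_k)$ has rank $x-j_k$, and the stacked $JT\times x$ coefficient matrix of $A^0$ has rank $x$.

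Consider $J\times x$ polynomials $A$ of degree at most $\nu$ near $A^0$. The condition $\operatorname{rank}A(z_k)\le x-j_k$ says that a Schur complement of size $(J-x+j_k)\times j_k$ vanishes. Altogether these are
\[
n_1=\sum_kj_k(J-x+j_k)=(J-K+m)\tau_m+\psi(\tau_m)
\]
holomorphic equations, and $A^0$ satisfies them. Their zero set therefore contains, arbitrarily near $A^0$, a piece of a complex manifold of codimension at most $n_1$. For small $\eps$, the $\eps$-neighborhood of this piece has volume at least $c\eps^{2n_1}$.

For $A$ in this neighborhood, consider $H=[A,\ AY+Z]$. Here $Y$ is a constant $x\times m$ matrix with $\|Y\|\le1$, and $Z$ is a polynomial of degree at most $\nu$ with $\|Z\|\le\eps$. The stacked matrix of $A$ has least singular value at least $c$, so the blocks $AY+Z$ fill a volume of at least $c\eps^{2m(JT-x)}$. For each such $H$, the matrix $H(z_k)$ has at least $m+j_k$ singular values below $C\eps$. The total number is $mL+\tau_m\ge\Omega$. These channels are bounded, and $n_1+m(JT-x)=D(\Omega)$. Rescaling $\eps$ proves Lemma~\ref{lem:sv}(a).

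\subsection{Small Singular Values: Upper Bound}
\label{sec:svub}

We may assume $\eps_2\le1$. Indeed, that case gives \eqref{eq:one}, and \eqref{eq:one} implies the case $\eps_2>1$ because $D$ is nondecreasing.

Suppose $s_\Omega\le\eps_1$ and $s_{\Omega+1}\le\eps_2$. Let $K-r_k$ be the number of $s_1,\dots,s_{\Omega+1}$ that belong to bin $k$, and let $\kappa$ be the bin of $s_{\Omega+1}$. Define $r'$ by $r'_\kappa=r_\kappa+1$ and $r'_k=r_k$ for $k\ne\kappa$. Then $r,r'\in\{0,\dots,K\}^L$ and
\begin{equation}
\sum_k(K-r_k)=\Omega+1,\qquad\sum_k(K-r'_k)=\Omega .
\label{eq:profiles}
\end{equation}
There are finitely many such pairs, so we fix one. Let $\mathcal A$ be the event that each $B_k$ has at most $r_k$ singular values above $\eps_2$ and at most $r'_k$ above $\eps_1$. Call a pair $(G,G')$ \emph{valid} if, for all $\eps_1\le\eps_2\le1$ with $\eps_1\le1/3$,
\[
\PP(\mathcal A)\le C\ln^C(1/\eps_1)\,\eps_2^{2G}(\eps_1/\eps_2)^{2G'} .
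\]
We need a valid pair with $G\ge D(\Omega+1)$ and $G'\ge D(\Omega)$. We construct valid pairs in two ways. The first uses only $T$ bins.

\begin{lemma}\label{lem:indep}
For every set $\mathcal S$ of $T$ bins, the following pair is valid:
\[
G=\sum_{k\in\mathcal S}(K-r_k)(J-r_k),\qquad G'=\sum_{k\in\mathcal S}(K-r'_k)(J-r'_k).
\]
\end{lemma}

\begin{IEEEproof}
These bins are an invertible linear image of the taps. Their density is thus at most a constant times that of $T$ independent matrices with i.i.d.\ Gaussian entries. By the Wishart formula (see, e.g.,~\cite{ZT}), the squared singular values $\lambda_1\le\dots\le\lambda_K$ of such a matrix have density at most $C\prod_i\lambda_i^{J-K+2i-2}e^{-c\lambda_i}$. Integrate, and use $\sum_{i\le n}(J-K+2i-1)=n(J-K+n)$.
\end{IEEEproof}

The second construction uses dependent bins. Let $\mathcal V$ be the $JT$-dimensional space of polynomials $h(z)=\sum_{i=0}^\nu h_iz^i$ with $h_i\in\mathbb C^J$. Fix distinct nonzero points $\zeta_1,\dots,\zeta_n$ and integers $0\le q_k\le J$, and put $p=\sum_{k=1}^nq_k$. Let $U_0,U_\infty,U_1,\dots,U_n$ be independent $J\times J$ Haar matrices, and let $W_k$ consist of the first $q_k$ rows of $U_k$. Form three ordered lists of linear functionals on $\mathcal V$:
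\begin{itemize}
\item the \emph{left} list contains the entries of $U_0h_0,\ U_0h_1,\dots,U_0h_\nu$;
\item the \emph{middle} list contains the $p$ entries of $W_1h(\zeta_1),\dots,W_nh(\zeta_n)$;
\item the \emph{right} list contains the entries of $U_\infty h_\nu,\ U_\infty h_{\nu-1},\dots,U_\infty h_0$.
\end{itemize}
For $0\le a\le JT-p$, take the first $a$ left functionals, all middle functionals and the first $JT-p-a$ right functionals. Let $\Theta_a$ be their determinant in the monomial basis.

\begin{lemma}\label{lem:det}
Let $\mathcal I$ be a set of at most $J$ consecutive integers in $[0,JT-p]$. For $0<\eta\le e^{-2}$ there is an event $\mathcal G$, determined by the Haar matrices, such that
\[
\PP(\mathcal G^c)\le C\eta^{c},\qquad
\EE\Big[\mathbf 1_{\mathcal G}\prod_{a\in\mathcal I}|\Theta_a|^{-2}\Big]\le C\ln^C(1/\eta).
\]
The constants may depend on the points $\zeta_k$.
\end{lemma}

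\begin{IEEEproof}
See Appendix~\ref{app:det}.
\end{IEEEproof}

Put $n_0=JT-K+1$ and $\omega(t)=t^+(t^++1)/2$. A \emph{selection} consists of:
\begin{itemize}
\item integers $0\le q'_k\le q_k$, $k=1,\dots,L$, with $q_k\le J-r_k$ and $q'_k\le J-r'_k$;
\item two distinct bins $\alpha,\beta$, called the \emph{ends};
\item integers $t_\alpha\le\min(q_\alpha,K)$ and $t_\beta\le\min(q_\beta,K)$, possibly negative, with $t_\alpha+t_\beta=Q-n_0$, where $Q=\sum_kq_k$.
\end{itemize}
Write $t'_\alpha=t_\alpha-q_\alpha+q'_\alpha$ and $t'_\beta=t_\beta-q_\beta+q'_\beta$.

\begin{lemma}\label{lem:sel}
For every selection, the following pair is valid:
\begin{equation}
G=\sum_kq_k(K-r_k)-\omega(t_\alpha)-\omega(t_\beta),\qquad
G'=\sum_kq'_k(K-r'_k)-\omega(t'_\alpha)-\omega(t'_\beta).
\label{eq:gain}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $\Lambda=\ln(1/\eps_1)$ and $\mathcal A'=\mathcal A\cap\{\|H\|\le\Lambda\}$. The probability of $\|H\|>\Lambda$ decays faster than every power of $\eps_1$, so it suffices to bound $\PP(\mathcal A')$.

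Attach an independent $J\times J$ Haar matrix $U_k$ to each bin. Let $\mathcal C$ be the event that, for every $k$, row $i$ of $U_kB_k$ has norm at most $C\Lambda\eps_1$ for $i\le q'_k$ and at most $C\Lambda\eps_2$ for $i\le q_k$. We estimate $\PP(\mathcal C)$ in two ways.

\emph{Conditioning on the channel.} Fix $H\in\mathcal A'$. Let $V_k$ be a unitary matrix of left singular vectors of $B_k$, in decreasing order of singular values. Then $U_kV_k$ is Haar. The conditions on bin $k$ hold if
\[
|(U_kV_k)_{ij}|\le\eps_2^{\mathbf 1\{i\le q_k,\ j\le r_k\}}(\eps_1/\eps_2)^{\mathbf 1\{i\le q'_k,\ j\le r'_k\}}\quad\text{for all }i,j.
\]
Only entries with $i+j\le J$ are constrained. Near the antidiagonal permutation matrix, the real and imaginary parts of these entries belong to a smooth coordinate system on the unitary group, and they vanish at that matrix. Hence
\begin{equation}
\PP(\mathcal C)\ge c\,\PP(\mathcal A')\,\eps_2^{2\sum q_kr_k}(\eps_1/\eps_2)^{2\sum q'_kr'_k}.
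\label{eq:Clow}
\end{equation}

\emph{Conditioning on the Haar matrices.} Pass to the polynomial
\[
\tilde H(z)=(1+z)^\nu H\Big(\frac{z_\alpha+z_\beta z}{1+z}\Big).
\]
Its constant coefficient is $B_\alpha$, and its coefficient of $z^\nu$ is $B_\beta$. Every other $B_k$ is a fixed nonzero multiple of $\tilde H(\zeta_k)$, where $\zeta_k=(z_k-z_\alpha)/(z_\beta-z_k)$. The $K$ columns of $\tilde H$ are independent nondegenerate Gaussian vectors in $\mathcal V$. We are thus in the setting of Lemma~\ref{lem:det}, with $U_0=U_\alpha$, $U_\infty=U_\beta$ and $p=Q-q_\alpha-q_\beta$.

Number the columns $j=0,\dots,K-1$, and assign to column $j$ the determinant $\Theta_a$ with $a=q_\alpha-t_\alpha+j\ge0$. It contains $JT-p-a=q_\beta-t_\beta+K-1-j\ge0$ right functionals. Of the $Q$ functionals constrained by $\mathcal C$, it contains all except
\[
(t_\alpha-j)^++(t_\beta-K+1+j)^+ .
\]
The sum of these numbers over $j$ is $\omega(t_\alpha)+\omega(t_\beta)$. The same count with primes applies to the $Q'=\sum_kq'_k$ functionals constrained at scale $\eps_1$.

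All functionals have bounded norm. By Fischer's determinant inequality, any subset of those in $\Theta_a$ has Gram determinant at least $c|\Theta_a|^2$. Their values on column $j$ therefore have joint density at most $C|\Theta_a|^{-2}$. Multiplying over the columns and applying Lemma~\ref{lem:det}, we get
\[
\PP(\mathcal C)\le C\eta^c+C\Lambda^C\ln^C(1/\eta)\;
\eps_2^{2(KQ-\omega(t_\alpha)-\omega(t_\beta))}
(\eps_1/\eps_2)^{2(KQ'-\omega(t'_\alpha)-\omega(t'_\beta))}.
\]
Take $\eta$ to be a sufficiently high fixed power of $\eps_1$ and compare with \eqref{eq:Clow}.
\end{IEEEproof}

\begin{lemma}\label{lem:int}
One of the pairs given by Lemmas~\ref{lem:indep} and~\ref{lem:sel} satisfies $G\ge D(\Omega+1)$ and $G'\ge D(\Omega)$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:int}.
\end{IEEEproof}

This proves Lemma~\ref{lem:sv}(b).

\subsection{The Zero Padding MMSE Receiver}

Under zero padding (ZP) with any block length $L\ge1$, the channel matrix $H_{zp}$ represents the map $x(z)\mapsto H(z)x(z)$ on polynomials of degree less than $L$. Put $F=(I+\rho H_{zp}^*H_{zp})^{-1}$. Outage is the event $-\frac1L\sum_{a=1}^{ML}\log_2F_{aa}<R$. The next theorem shows that the upper bound on diversity in~\cite{MN} is attained away from its jumps when $N\ge M$.

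\begin{theorem}
Let $N\ge M$, $\nu\ge1$ and $m-1<M2^{-R/M}<m$ for some $m\in\{1,\dots,M\}$. Under ZP transmission, $d_{out}=m(NT-M+m)$ for every $L$.
\end{theorem}

\begin{IEEEproof}
By Jensen's inequality, outage implies $\tr F>LM2^{-R/M}$. Hence $\|H_{zp}x\|\le C\rho^{-1/2}\|x\|$ on a subspace of dimension $(m-1)L+1$. For any fixed $L$ distinct points $\zeta_l$, evaluation of $x(z)$ at these points is a linear isomorphism. So the matrices $H(\zeta_l)$ together have at least $(m-1)L+1$ singular values below $C\rho^{-1/2}$, and one of them has at least $m$.

Fix a large $L'$. It follows that at all but at most $L-1$ of the $L'$-th roots of unity, $H$ has at least $m$ singular values below $C\rho^{-1/2}$. Apply \eqref{eq:one} with block length $L'$ and $\Omega=m(L'-L+1)$. For large $L'$, every index smaller than $m$ violates the constraint in \eqref{eq:D}, so $D(\Omega)=m(NT-M+m)$. This bounds $P_{out}$ from above.

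For the converse, fix small $c_1,c_2>0$. With probability at least $c\rho^{-m(NT-M+m)}$, the stacked $NT\times M$ tap matrix has $m$ singular values below $c_1\rho^{-1/2}$. Let $P$ project onto the corresponding right singular vectors. The matrix $P$ is uniformly distributed and independent of the singular values. By Lemma~\ref{lem:diag}, all $P_{jj}\ge m/M-c_2$ with probability at least $c$. Let $v$ be column $a$ of $I_L\otimes P$, normalized to unit length. The Cauchy--Schwarz inequality gives
\[
F_{aa}\ge\frac{|v_a|^2}{v^*F^{-1}v}\ge\frac{m/M-c_2}{1+Cc_1^2}>2^{-R/M}
\]
for every $a$, so the channel is in outage.
\end{IEEEproof}

\section{Numerical Examples}
\label{sec:ex}

All values in this section are evaluations of \eqref{eq:main}. In the flat $2\times2$ channel the diversity is $4$ for $R<2$, $5/2$ for $R=2$, and $1$ for $R>2$.

In the flat channel with $M=2$, $N=1$ and $R=2$, Corollary~\ref{cor:flat} gives $1/2$. This can be checked directly. With $a=\rho|h_1|^2$ and $b=\rho|h_2|^2$, outage is the event $(a-b)^2<3+2(a+b)$, whose probability is of order $\rho^{-1/2}$.

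For $M=N=2$, $\nu=1$ and $L=64$, the system simulated in~\cite{DL}, the complete tradeoff is given below, with $R_0=2\log_2(128/65)\approx1.955$.
\[
\begin{array}{c|ccccc}
R & (0,R_0] & (R_0,2] & (2,12] & (12,14] & (14,\infty)\\ \hline
d_{out} & 8 & 5 & 3 & 2 & 1
\end{array}
\]
The intervals \eqref{eq:DL} cover $R<2\log_2(128/66)$ and $2<R<10$.

For $M=N=3$, $\nu=2$ and $L=8$, neither the exact result of~\cite{MN} nor that of~\cite{DL} applies. Here $\xi=24\cdot2^{-R/3}$, and $D(1),\dots,D(18)$ are
\[
1,2,3,4,5,6,7,7,9,11,13,15,16,16,16,16,19,22.
\]
For $19\le\Omega\le24$ we have $D(\Omega)=27$.

\section{Conclusion}

Formula \eqref{eq:main} gives the outage diversity of the MMSE receiver in flat fading and under CP transmission, with no restriction on the antennas, the memory, the block length or the rate. It solves the CP problem posed in~\cite{MN} and closes the gaps left in~\cite{DL}. It also shows that the flat-fading formula must be modified at each of its jumps. We have not determined the exact power of the logarithm in Theorem~\ref{th:main}. For zero padding, the case $M>N$ and the jump points are not treated here.

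\appendices

\section{Proofs of Lemmas~\ref{lem:diag} and~\ref{lem:mixed}}
\label{app:diag}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:diag}]
Assume $M\ge2$ and $A^\circ\ne0$, since the other cases are trivial. If $A$ has distinct eigenvalues, the eigenvalues of the leading principal submatrices of $U^*AU$ are uniformly distributed on a convex polytope~\cite{Bar}. The diagonal of $U^*AU$ is an affine function of them, so its law is log-concave~\cite{Pre}. By taking weak limits, this holds for every $A$.

The diagonal of $U^*A^\circ U$ lies in the $(M-1)$-dimensional space of vectors with zero sum. It has zero mean and a permutation-invariant law, so its covariance is a multiple of the identity on that space. Each coordinate has variance $\tr[(A^\circ)^2]/(M(M+1))$. A log-concave density on $\mathbb R^n$ with zero mean and identity covariance is bounded above, and is bounded below on the ball of radius $1/9$, by positive constants depending only on $n$~\cite[Theorem~5.14]{LV}. The lemma follows by scaling.
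\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:mixed}]
A mixed channel has $M\ge2$. Let $X$ be uniform among the traceless Hermitian $M\times M$ matrices with $\|X\|\le1$, and let $U$ be Haar, with $H,X,U$ independent. Put $H'=\sqrt e\,He^{X/2}U$. Given $X$ and $U$, the density of $H'$ is at least $c$ times that of $H$. Also $s_i(H')\ge s_i(H)$ for all $i$. It therefore suffices to show, for every fixed $H$, that
\begin{equation}
\PP_{X,U}\big(H'\text{ is mixed and has }\delta(E)<y\big)\le Cy^{M-1}\ln(e+1/y).
\label{eq:XU}
\end{equation}

Write $E(g)$ and $E_k(g)$ for the matrices associated with the channel $\sqrt e\,Hg$. Let $\mathcal X_y$ be the set of $X$ for which $\sqrt e\,He^{X/2}$ is mixed and $\|E(e^{X/2})^\circ\|\le y$. We claim that
\begin{equation}
\PP(X\in\mathcal X_y)\le Cy^{M-1}\quad\text{for all }y>0.
\label{eq:Xy}
\end{equation}
Given the claim, \eqref{eq:XU} follows from Lemma~\ref{lem:diag} by summing over dyadic ranges of $\|E^\circ\|\le1$.

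To prove the claim we use a convexity argument of Kempf--Ness type~\cite{KN}. Fix $X_0\in\mathcal X_y$ and put $g=e^{X_0/2}$. Write any $X\in\mathcal X_y$ as $e^X=ge^Yg$. Then $Y$ is Hermitian, traceless and bounded, and the map $Y\mapsto X$ has bounded Jacobian. Since $e^{X/2}$ equals $ge^{Y/2}$ times a unitary matrix, $\|E(ge^{Y/2})^\circ\|\le y$. Define
\[
\varphi_k(u)=\ln\det(I+A_ke^{uY}),\qquad A_k=e\rho\,gB_k^*B_kg .
\]
Then $\varphi_k'(u)=\tr[Y(I-E_k(ge^{uY/2}))]$. Because $Y$ is traceless,
\[
\sum_k\big(\varphi_k'(1)-\varphi_k'(0)\big)\le Cy .
\]

Expand the determinant in principal minors, in an eigenbasis of $Y$. This gives $\varphi_k(u)=\ln\sum_Ia_Ie^{uy_I}$ with $a_I\ge0$ and bounded real $y_I$. Thus $\varphi_k''(u)$ is the variance of $y_I$ under weights proportional to $a_Ie^{uy_I}$. On $0\le u\le1$ these weights change by bounded factors, so $\varphi_k''(u)\ge c\varphi_k''(0)\ge0$. It follows that $\varphi_k''(0)\le Cy$ for every $k$.

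Choose $k$ so that the eigenvalues $\lambda_i$ of $E_k(g)$ lie on both sides of $1/2$. In an eigenbasis of $E_k(g)$,
\[
\varphi_k''(0)=\tr\big[Y(I-E_k(g))YE_k(g)\big]=\sum_{i,j}|Y_{ij}|^2(1-\lambda_i)\lambda_j .
\]
At least $M-1$ pairs satisfy $\lambda_i\le1/2<\lambda_j$, and for each of them $|Y_{ij}|^2\le Cy$. The basis and the pairs depend only on $X_0$. So $M-1$ complex coordinates of $Y$ are confined to discs of area $Cy$, which proves \eqref{eq:Xy}.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:det}}
\label{app:det}

Steps 1 and 2 give a quantitative form of a known fact: the cyclically consecutive minors define a volume form with logarithmic poles on the Grassmannian~\cite{KLS,Lam}. Step 4 builds a basis one interpolation point at a time, as in matrix Pad\'e algorithms~\cite{BL}.

\emph{Step 1: an elementary integral.} Each diagonal $\{j-i=\text{const}\}$ of an $n_1\times n_2$ matrix $Y$ is the main diagonal of a square submatrix. Let $\Pi(Y)$ be the product of the absolute values of the determinants of these submatrices. For $0<s<1$ and $B>0$,
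\begin{equation}
\int_{|Y_{ij}|\le B}\Pi(Y)^{-2s}\,dY\le\Big(\frac{\pi B^{2-2s}}{1-s}\Big)^{n_1n_2}.
\label{eq:Pi}
\end{equation}
To see this, integrate the entries in decreasing order of $i+j$. When its turn comes, an entry $y$ occurs in exactly one remaining minor, as its lower right corner. That minor has the form $\Delta y+\gamma$, where $\Delta$ is the next smaller minor on the same diagonal, or 1 if there is none. We have
\[
\int_{|y|\le B}|\Delta y+\gamma|^{-2s}dy\le|\Delta|^{-2s}\,\frac{\pi B^{2-2s}}{1-s},
\]
and iteration gives \eqref{eq:Pi}. We use $s=1-1/\ln(1/\eta)$. Then $\eta^{-(2-2s)}=e^2$, and $v^{-2}\le e^2v^{-2s}$ for $v\ge\eta$.

\emph{Step 2: two Haar averages.} Let $\mu_j(U)$ be the minor of a $J\times J$ matrix $U$ on its first $j$ rows and last $j$ columns, with $\mu_0=1$. Orthonormalizing the rows of a matrix $X$ that is uniform on the Frobenius unit ball gives a Haar matrix $U$. Moreover $\prod_{j<J}|\mu_j(U)|\ge\prod_{j<J}|\mu_j(X)|\ge\Pi(X)$. So \eqref{eq:Pi} gives
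\begin{equation}
\EE\Big[\mathbf 1\{\min_j|\mu_j(U)|\ge\eta\}\prod_{j=0}^{J-1}|\mu_j(U)|^{-2}\Big]\le C\ln^C(1/\eta).
\label{eq:mu}
\end{equation}

For a $q\times J$ matrix $X$ with $1\le q\le J$, let $P_0(X),\dots,P_{J-1}(X)$ be its minors on $q$ cyclically consecutive columns. Call a full-rank $X$ \emph{good} if $|P_a(X)|^2\ge\eta^2\det(XX^*)$ for all $a$. This depends only on the row space of $X$. Let $W$ consist of $q$ rows of a Haar matrix. We claim that for every invertible $J\times J$ matrix $\Phi$,
\begin{equation}
\EE\Big[\mathbf 1\{W\Phi\text{ good}\}\prod_{a=0}^{J-1}|P_a(W\Phi)|^{-2}\Big]\le C|\det\Phi|^{-2q}\ln^C(1/\eta).
\label{eq:Gr}
\end{equation}

Right multiplication by $\Phi$ acts on row spaces with Jacobian $|\det\Phi|^{2q}\det(W\Phi\Phi^*W^*)^{-J}$. There are exactly $J$ minors, so this change of variables reduces \eqref{eq:Gr} to $\Phi=I$. The case $q=J$ is then trivial. For $q<J$, write the row space of $W$ as that of $[Y,\ I_q]$. The density of $Y$ is proportional to $\det(I+YY^*)^{-J}$, so the expectation is a constant times
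\[
\int\mathbf 1\{[Y,\ I_q]\text{ good}\}\prod_a|P_a([Y,\ I_q])|^{-2}dY .
\]
One of these minors is 1. Up to sign, the others are the factors of $\Pi$ for the matrix $Y$ with its columns reversed. On the good set, $\det(I+YY^*)\le\eta^{-2}$, so $|Y_{ij}|\le1/\eta$, and all the minors have modulus at least $\eta$. Now \eqref{eq:Pi} with $B=1/\eta$ proves \eqref{eq:Gr}.

\emph{Step 3: removing the left and right lists.} The substitution $h\to U_0^{-1}h$ preserves every $|\Theta_a|$ and leaves the other matrices independent and Haar. So assume $U_0=I$, and write $\mu_j=\mu_j(U_\infty)$, with the index taken modulo $J$. Almost surely all $\mu_j\ne0$. Gaussian elimination then gives a lower triangular matrix $\Gamma$ with unit diagonal such that $(U_\infty\Gamma)_{ij}=0$ for $i+j\le J$.

Define $f_{i+Jl}=z^l\Gamma e_i$ for $1\le i\le J$ and $l\ge0$, where $e_i$ is the standard basis. The basis $f_1,\dots,f_{JT}$ of $\mathcal V$ has determinant one. In this basis, the first $a$ left functionals involve only the first $a$ coordinates and have determinant one on them. The first $b$ right functionals involve only the last $b$ coordinates and have determinant of modulus $|\mu_b|$ on them. Therefore
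\[
|\Theta_a|=|\mu_{-p-a}\,\theta_a|,
\]
where $\theta_a$ is the determinant of the middle functionals on $f_{a+1},\dots,f_{a+p}$.

The right side is defined for all $a\ge0$ and does not involve $\nu$. For each fixed $a$ it is bounded, because it equals $|\Theta_a|$ for a sufficiently large $\nu$. Also $|\theta_{a+J}|=|\theta_a|\prod_k|\zeta_k|^{q_k}$. Extending $\mathcal I$ to $J$ consecutive integers, we obtain
\begin{equation}
\prod_{a\in\mathcal I}|\Theta_a|\ge c\prod_{j=0}^{J-1}|\mu_j|\prod_{a=0}^{J-1}|\theta_a| .
\label{eq:Theta}
\end{equation}

\emph{Step 4: a product formula.} Discard the points with $q_k=0$ and add the others one at a time. Let $\theta_a^{(k)}$ be defined like $\theta_a$ from the first $k$ points, with $\theta_a^{(0)}=1$. Assume inductively that all $\theta_a^{(k-1)}\ne0$, and put $p'=q_1+\dots+q_{k-1}$. For each $a\ge0$ there is a unique
\[
g_a\in f_{a+p'+1}+\operatorname{span}(f_{a+1},\dots,f_{a+p'})
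\]
that is annihilated by the first $p'$ middle functionals. By uniqueness, $g_{a+J}=zg_a$. Column operations give
\begin{equation}
\theta_a^{(k)}=\theta_a^{(k-1)}\det\big(W_k[g_a(\zeta_k),\dots,g_{a+q_k-1}(\zeta_k)]\big).
\label{eq:rec}
\end{equation}

Let $\Phi(z)=[g_0(z),\dots,g_{J-1}(z)]$. A determinant $\det[f_{i_1},\dots,f_{i_J}]$ is either zero or $\pm z^l$ with $Jl=\sum_ji_j-J(J+1)/2$. By multilinearity, $\pm\det\Phi(z)$ is a monic polynomial of degree $p'$. For $l<k$ we have $W_l\Phi(\zeta_l)=0$, so it vanishes to order at least $q_l$ at $\zeta_l$. Hence
\[
\det\Phi(z)=\pm\prod_{l<k}(z-\zeta_l)^{q_l}.
\]
Thus $\Phi_k=\Phi(\zeta_k)$ depends only on $U_\infty,W_1,\dots,W_{k-1}$, and $|\det\Phi_k|$ is a nonzero deterministic constant. Up to a sign and a power of $\zeta_k$, the last determinant in \eqref{eq:rec} is $P_a(W_k\Phi_k)$, with $a$ taken modulo $J$. It is almost surely nonzero, which continues the induction. We conclude that
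\begin{equation}
\prod_{a=0}^{J-1}|\theta_a|=c\prod_k\prod_{a=0}^{J-1}|P_a(W_k\Phi_k)| .
\label{eq:prod}
\end{equation}

\emph{Step 5: averaging.} Let $\mathcal G$ be the event that all $|\mu_j|\ge\eta$ and all $W_k\Phi_k$ are good. Insert \eqref{eq:prod} into \eqref{eq:Theta}. Average over the $W_k$ in reverse order using \eqref{eq:Gr}, and then over $U_\infty$ using \eqref{eq:mu}. This gives the bound on the expectation.

Each condition in $\mathcal G$ has the form $|f/g|\ge\eta^2$. Here $f$ and $g$ are fixed polynomials in the real and imaginary parts of the Haar matrices, and neither vanishes identically. Since $g$ is bounded, failure of the condition implies $|f|\le C\eta^2$. A nonzero real-analytic function on a compact connected manifold satisfies this on a set of measure at most $C\eta^c$, by the Weierstrass preparation theorem. Hence $\PP(\mathcal G^c)\le C\eta^c$.

\section{Proof of Lemma~\ref{lem:int}}
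\label{app:int}

For $x\in\{0,\dots,K\}$ define
\[
F_x(r)=(K-x)(JT-x)+\sum_k(x-r_k)^+(J-r_k),\qquad Q_x(r)=\sum_{k:\,r_k<x}(J-r_k).
\]
For $x\ge1$ we have
\begin{equation}
F_x(r)-F_{x-1}(r)=Q_x(r)-(JT+K-2x+1).
\label{eq:inc}
\end{equation}

Call $x$ \emph{admissible} for $r$ if $\sum_k(x-r_k)^+\le x\nu$. With $m=K-x$ and $j_k=(x-r_k)^+$,
\[
F_x(r)=m(JT-K+m)+\sum_kj_k(J-K+m+j_k),
\]
and \eqref{eq:profiles} gives $\sum_kj_k\ge(\Omega+1-mL)^+$. Hence $F_x(r)\ge D(\Omega+1)$ whenever $x$ is admissible for $r$. Likewise $F_x(r')\ge D(\Omega)$ whenever $x$ is admissible for $r'$.

Call a set $\mathcal S$ of $T$ bins \emph{tight} for $r$ if
\[
\sum_{k\in\mathcal S}r_k\le\min\Big\{K,\ \min_{l\notin\mathcal S}r_l\Big\},
\]
and \emph{strictly tight} if the inequality is strict. An empty minimum is $+\infty$.

\emph{Case 1: some $\mathcal S$ is tight for both $r$ and $r'$.} This always holds when $T=L=1$. Put $x=\sum_{\mathcal S}r_k$. Then $\sum_k(x-r_k)^+=x\nu$, so $x$ is admissible. Since $JT-x=\sum_{\mathcal S}(J-r_k)$, we also have $F_x(r)=\sum_{\mathcal S}(K-r_k)(J-r_k)$. The same argument applies to $r'$, so the pair of Lemma~\ref{lem:indep} suffices.

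\emph{Case 2: no set is tight for both.} Then $T\ge2$. The vectors $r$ and $r'$ differ by one in one coordinate, so no set is strictly tight for either.

We first show that the smallest minimizer $y$ of $x\mapsto F_x(r)$ is admissible. Suppose not. Then $y\ge1$ and $\sum_k(y-r_k)^+\ge y\nu+1$, so the number $\ell$ of bins with $r_k<y$ is at least $T$. By \eqref{eq:inc}, $Q_y(r)\le JT+K-2y$. If $\ell\ge T+1$, then
\[
Q_y(r)\ge(T+1)(J-y)+y\nu+1=JT+J-2y+1,
\]
which is impossible. So $\ell=T$. But then the $r_k$ of these bins sum to at most $y-1$, and the bins form a strictly tight set, a contradiction. The same reasoning applies to $r'$. Therefore
\begin{equation}
\min_xF_x(r)\ge D(\Omega+1),\qquad\min_xF_x(r')\ge D(\Omega).
\label{eq:minF}
\end{equation}

It remains to find a selection for which $G$ is one of the numbers $F_x(r)$ and $G'$ is one of the numbers $F_x(r')$. From now on let $x$ be the largest minimizer of $F_x(r)$, and let $m=K-x$.

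If $m=0$, then \eqref{eq:inc} gives $Q_K(r)\le n_0$. Take $q_k=J-r_k$ when $r_k<K$, and $q_k=0$ otherwise. Take $q'=q$, except that $q'_\kappa=q_\kappa-1$. Choose any two ends, with $t_\alpha=0$ and $t_\beta=Q-n_0\le0$. Then \eqref{eq:gain} gives $G=F_K(r)$ and $G'=F_K(r')$.

If $m\ge1$, then \eqref{eq:inc} gives $Q_x(r)\le n_0+2m$ and $Q_{x+1}(r)\ge n_0+2m-1$. Set
\[
Q=\begin{cases}
\max\{Q_x(r),\ n_0+2m-1\}, & r_\kappa<x,\\
\max\{Q_x(r),\ n_0+2m-2\}, & r_\kappa\ge x .
\end{cases}
\]
Take $q_k=J-r_k$ when $r_k<x$, and $q_k=0$ when $r_k>x$. Fill the bins with $r_k=x$ one after another, each up to $J-x$, until $\sum_kq_k=Q$. If $\kappa$ is among them, it comes last. This is possible because $Q_x(r)\le Q\le Q_{x+1}(r)$.

At least two bins have $q_k\ge m$. Indeed, $Q\ge J+2m-1$ because $T\ge2$, so at least two of the $q_k$ are positive. If exactly two are, each is at least $Q-J\ge m$. If more are, all but at most one of them are at least $J-x\ge m$. Choose two bins with $q_k\ge m$ as the ends, and choose $t_\alpha,t_\beta\in\{m-1,m\}$ with sum $Q-n_0$. When $r_\kappa<x$, we can and do take $\alpha=\kappa$ and $t_\alpha=m$.

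For $t\in\{m-1,m\}$ we have $\omega(t)=mt-m(m-1)/2$. So \eqref{eq:gain} becomes
\begin{equation}
G=m(JT-x)+\sum_kq_k(x-r_k)=F_x(r).
\label{eq:GF}
\end{equation}
There are three possibilities for the bin $\kappa$.
\begin{enumerate}
\item If $r_\kappa<x$, take $q'=q$, except that $q'_\kappa=q_\kappa-1$. Then $t'_\alpha=m-1$, and the computation in \eqref{eq:GF} gives $G'=F_x(r')$.
\item If $r_\kappa\ge x$ and $q_\kappa=0$, take $q'=q$. Then $G'=G=F_x(r)=F_x(r')$.
\item If $r_\kappa=x$ and $q_\kappa>0$, then $Q=n_0+2m-2<Q_{x+1}(r)$. Since $\kappa$ was filled last, $q_\kappa\le J-x-1$ and $Q_{x+1}(r')=Q-q_\kappa$. So $q'=q$ is allowed. By \eqref{eq:gain} and \eqref{eq:inc},
\[
G'=G-q_\kappa=F_x(r')-q_\kappa=F_{x+1}(r').
\]
\end{enumerate}
In each case \eqref{eq:minF} gives the required inequalities.

\end{document}
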